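\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{que*}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GF}{\operatorname{GF}}

\title{The weak half-plane property of ternary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the ternary case of a question by Choe, Oxley, Sokal and Wagner: a ternary matroid is the support of a stable polynomial if and only if it is representable over $\C$. We prove more generally that every homogeneous multiaffine stable polynomial whose support has no minor $U_{2,5}$ or $U_{3,5}$ is a Hermitian determinant. For arbitrary supports, we show that a stable polynomial of this kind is a real symmetric determinant as soon as its minors in four variables are.
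\end{abstract}
\maketitle

\section{Introduction}
A real polynomial is \emph{stable} if it has no zero all of whose coordinates lie in the open upper half-plane. Choe, Oxley, Sokal and Wagner showed that the support of a homogeneous multiaffine stable polynomial is the set of bases of a matroid. The matroids arising in this way are said to have the \emph{weak half-plane property}, and those for which all coefficients can be taken to be $1$ have the \emph{half-plane property}. Every matroid representable over $\C$ has the weak half-plane property. They asked how much further this goes:

\begin{que*}[{\cite[Question~13.7]{COSW}}]
Which matroids have the weak half-plane property?
\end{que*}

Br\"and\'en \cite{Branden} proved that the Fano matroid does not. Br\"and\'en and D'Le\'on \cite{BD} then answered the question for binary matroids, where exactly the regular ones have the property. They also excluded all finite projective geometries. The half-plane property itself is understood for both binary and ternary matroids \cite[Corollaries~8.16 and~8.17]{COSW}. To our knowledge, the weak half-plane property of ternary matroids has remained undecided beyond individual examples. We determine these matroids in Section~\ref{sec:ternary}, together with all stable polynomials that they support.

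\begin{thm*}
Let $M$ be a matroid without minors isomorphic to $U_{2,5}$ or $U_{3,5}$. Every stable polynomial with support $M$ is a constant multiple of
\[
\det\Bigl(\sum_i x_iv_iv_i^*\Bigr)
\]
for some complex vectors $v_i$. In particular, a ternary matroid has the weak half-plane property if and only if it is representable over $\C$.
\end{thm*}

The first statement fails for $U_{2,5}$ and for $U_{3,5}$, so it does not extend to any larger minor-closed class. For general matroids the question above remains open.

Our starting point is the method by which Kummer and Sawall \cite{KS}, building on \cite{BD}, disproved the relaxation conjecture. They use degenerate quadrangles to reduce a stable polynomial with given support to a few parameters, and then specialize a Rayleigh difference so that it changes sign. In Section~\ref{sec:small} we apply this to their one-parameter family on the matroid $P_8$ and show that exactly one member is stable.

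To pass from small matroids to all ternary ones, we need such sign changes without any computation. In Section~\ref{sec:ext} we find them along the singular locus of a real determinant. This gives Theorem~\ref{thm:ext}, which describes the stable extensions of such a determinant by one variable. It also gives a criterion for real determinants on arbitrary matroids, Theorem~\ref{thm:local}. The criterion of Kummer, Plaumann and Vinzant \cite{KPV} asks that all Rayleigh differences be squares. Ours involves only six coefficients at a time.

\section{Preliminaries}
Throughout, $M$ is a matroid of rank $d$ on a finite set $E$. We follow \cite{Oxley} for matroid terminology. We write $x^T=\prod_{i\in T}x_i$ and $\partial_i=\partial/\partial x_i$, and abbreviate $S\cup\{i,j\}$ by $Sij$. The transpose of a matrix $A$ is $A^{\top}$.

\subsection{Stable polynomials}
The coefficients of a homogeneous stable polynomial all have the same sign \cite[Theorem~6.1]{COSW}. We may therefore restrict to positive coefficients.

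\begin{Def}
A \emph{stable polynomial on $M$} is a stable polynomial $P=\sum_Ba_Bx^B$, where $B$ runs over the bases of $M$ and all $a_B>0$. We put $a_T=0$ if $T$ is not a basis.
\begin{enumerate}[(a)]
\item A \emph{rescaling} of $P$ is obtained by multiplying $P$ and its variables by positive numbers.
\item For $K\in\{\R,\C\}$, we call $P$ \emph{$K$-determinantal} if it is a positive multiple of
\[
\det\Bigl(\sum_{i\in E}x_iv_iv_i^*\Bigr)=\sum_{|B|=d}|\det(v_i\mid i\in B)|^2\,x^B
\]
for some $v_i\in K^d$. These vectors then represent $M$ over $K$.
\end{enumerate}
\end{Def}

The determinants in (b) are stable \cite[Theorem~8.1]{COSW}. We use the standard closure properties of stable polynomials from \cite{COSW}. Differentiating, identifying variables, setting variables to zero and taking limits of bounded degree all give stable polynomials or zero.

If $e$ is neither a loop nor a coloop, then $P\backslash e=P|_{x_e=0}$ and $P/e=\partial_eP$ are stable polynomials on $M\backslash e$ and $M/e$. The dual $\sum_Ba_Bx^{E\smallsetminus B}$ is a stable polynomial on $M^*$. Being $K$-determinantal is preserved by rescalings, products in disjoint variables and duality. For duality, pass to the orthogonal complement of the row space.

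\begin{thm}[{\cite[\S5]{Branden}}]\label{thm:rayleigh}
If $P$ is stable and multiaffine, then for all $i\neq j$ the Rayleigh difference
\[
\Delta_{ij}P=\partial_iP\cdot\partial_jP-P\cdot\partial_i\partial_jP
\]
is nonnegative on $\R^E$.
\end{thm}

\begin{lem}[{\cite[\S6]{Branden}}]\label{lem:triangle}
Let $P$ be a stable polynomial on $M$. Let $|S|=d-2$ and let $i,j,k,l\notin S$ be distinct. Then the numbers
\begin{equation}\label{eq:triangle}
\sqrt{a_{Sij}a_{Skl}},\qquad\sqrt{a_{Sik}a_{Sjl}},\qquad\sqrt{a_{Sil}a_{Sjk}}
\end{equation}
satisfy the triangle inequalities.
\end{lem}

\begin{proof}
Denote their squares by $\alpha,\beta,\gamma$. Differentiate $P$ with respect to the variables in $S$, and set all remaining variables other than $x_i,x_j,x_k,x_l$ to zero. The Rayleigh difference $\Delta_{ij}$ of the result is
\[
a_{Sik}a_{Sjk}x_k^2+(\beta+\gamma-\alpha)x_kx_l+a_{Sil}a_{Sjl}x_l^2.
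\]
It is nonnegative, so $(\beta+\gamma-\alpha)^2\leq4\beta\gamma$. This is the claim.
\end{proof}

We call the triples \eqref{eq:triangle} the \emph{triangles} of $P$. A triangle is \emph{degenerate} if one of its sides is the sum of the other two. If one side is zero, then the other two are equal. These equalities are the relations attached to \emph{degenerate quadrangles} in \cite{BD,KS}.

\begin{lem}\label{lem:sums}
\begin{enumerate}[(a)]
\item A stable polynomial on $M_1\oplus M_2$ is a product of stable polynomials on $M_1$ and on $M_2$.
\item Let $M$ be the $2$-sum of connected matroids $M_1$ and $M_2$. If all stable polynomials on $M_1$ and on $M_2$ are $\C$-determinantal, then so are all stable polynomials on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $s=1,2$, let $B_s,B_s'$ be bases of $M_s$ that differ by a single exchange. A triangle with one side zero gives
\[
a_{B_1\cup B_2}\,a_{B_1'\cup B_2'}=a_{B_1\cup B_2'}\,a_{B_1'\cup B_2}.
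\]
Any two bases of a matroid are joined by a sequence of single exchanges. Hence the matrix $(a_{B_1\cup B_2})$ has rank one and the polynomial factors. Factors of stable polynomials are stable.

(b) Let $z$ be the base point and let $P$ be a stable polynomial on $M$. Its monomials have two possible degrees in the variables from $M_1$. Splitting $P$ accordingly gives two summands, each of which is a limit of rescalings of $P$ and hence stable. Their supports are $(M_1\backslash z)\oplus(M_2/z)$ and $(M_1/z)\oplus(M_2\backslash z)$. By (a),
\[
P=f_1g_2+g_1f_2,
\]
where $f_s$ has support $M_s\backslash z$ and $g_s$ has support $M_s/z$.

Set all variables from $M_2$ equal to $x_z$, divide by a power of $x_z$ and rescale. This shows that $f_1+x_zg_1$ is a stable polynomial on $M_1$. The same holds for $f_2+x_zg_2$ on $M_2$. Choose determinantal representations of both in which $z$ corresponds to the first unit vector. Then $f_s=c_s\det X_s$ and $g_s=c_s\det X_s'$, where $c_s>0$, the matrix $X_s$ has the form $\sum x_iv_iv_i^*$, and $X_s'$ arises from it by deleting the first row and column.

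Now embed the two ambient spaces as coordinate subspaces which share exactly their first coordinate. The sum of $X_1$ and $X_2$ then has determinant
\[
\det X_1\det X_2'+\det X_1'\det X_2=P/(c_1c_2).\qedhere
\]
\end{proof}

\subsection{Matroids}
We collect the results from matroid theory that we need. Let $F_7$ be the Fano matroid and $F_7^-$ the non-Fano matroid. The matroid $P_8$ is recalled in Section~\ref{sec:small}.

\begin{thm}\label{thm:matroids}
\begin{enumerate}[(a)]
\item \emph{(Bixby, Seymour; see \cite[\S10.2]{Oxley}.)} A matroid is ternary if and only if it has no minor $U_{2,5}$, $U_{3,5}$, $F_7$ or $F_7^*$.
\item \emph{(Geelen, Gerards, Kapoor \cite{GGK}.)} A ternary matroid is representable over $\GF(4)$ if and only if it has no minor $F_7^-$, $(F_7^-)^*$ or $P_8$.
\item \emph{(Seymour; see \cite[Chapter~12]{Oxley}.)} Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. Assume that $N$ has at least four elements and is neither a wheel nor a whirl. Then there are $3$-connected matroids $M_0\cong N,M_1,\ldots,M_r=M$, each of which arises from the next by deleting or contracting one element.
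\item \emph{(Whittle \cite{Whittle96,Whittle99}.)} Let $M$ be a ternary matroid such that $M$ and $M\backslash e$ are $3$-connected and $M\backslash e$ is not binary. Given a real representation of $M\backslash e$, there is up to scaling at most one vector which extends it to a representation of $M$.
\end{enumerate}
\end{thm}

Part (d) is a special case of the fact that $U_{2,4}$ is a stabilizer for ternary matroids over every field.

A set $\mathcal C$ of hyperplanes is a \emph{linear subclass} if the following holds: whenever two members of $\mathcal C$ meet in a flat of corank two, all hyperplanes containing that flat are in $\mathcal C$.

\begin{thm}[Tutte's path theorem \cite{Tutte}]\label{thm:path}
Let $\mathcal C$ be a linear subclass of a connected matroid. Any two hyperplanes outside $\mathcal C$ are joined by a sequence of hyperplanes outside $\mathcal C$ in which consecutive members meet in a flat of corank two that lies in at least three hyperplanes.
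\end{thm}

\section{Extensions of real determinants}\label{sec:ext}
In this section we fix $e\in E$ which is neither a loop nor a coloop, and put $E'=E\smallsetminus\{e\}$. We assume that $d\geq2$, that $M\backslash e$ is connected, and that it is represented by vectors $v_i\in\R^d$, $i\in E'$. We write
\[
X=\sum_{i\in E'}x_iv_iv_i^{\top},\qquad D=\det X,\qquad g_{ij}=v_i^{\top}\adj(X)\,v_j.
\]
For a $(d-1)$-set $T\subseteq E'$, define $\varphi_T\in\R^d$ by $\varphi_T^{\top}w=\det(v_T,w)$, where $v_T$ lists the vectors indexed by $T$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:adj}
\adj X=\sum_{|T|=d-1}x^T\varphi_T\varphi_T^{\top}.
\end{equation}
Hence $g_{ij}$ is multiaffine and does not involve $x_i$ or $x_j$. It is nonzero for $i\neq j$, because connectivity provides a set $T$ for which $Ti$ and $Tj$ are both bases. Moreover, $\partial_iD=g_{ii}$, and the Desnanot--Jacobi identity reads $\Delta_{ij}D=g_{ij}^2$.

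Let $I\subseteq\C[x_i\mid i\in E']$ be the ideal generated by the entries of $\adj X$. Its zero set $Z$ consists of the points at which $X$ has corank at least two. For $i\neq j$ let $U_{ij}$ be the open set on which $\partial_i\partial_jD\neq0$. That $I$ is radical was proved by Denham, Schulze and Walther \cite{DSW}. We include a proof because we also need to control the real points.

\begin{lem}\label{lem:radical}
The ideal $I$ is radical, and the real points of $\bigcup_{i\neq j}(Z\cap U_{ij})$ are Zariski dense in $Z$.
\end{lem}

\begin{proof}
We first show that $\bigcup(Z\cap U_{ij})$ is dense in $Z$. Let $X(p)$ have corank $k\geq2$. Choose $i_1,\ldots,i_k$ such that the corresponding vectors form a basis modulo the image of $X(p)$. Changing $s$ of the coordinates $p_{i_1},\ldots,p_{i_k}$ by nonzero amounts raises the rank by exactly $s$. So changing only $p_{i_3},\ldots,p_{i_k}$ gives points of $Z\cap U_{i_1i_2}$ arbitrarily close to $p$.

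Now suppose that $U_{ij}$ is nonempty. Then $v_i,v_j$ are linearly independent, and after a real change of basis they are the first two unit vectors. The determinant of the complementary principal block of $X$ is $\delta=\partial_i\partial_jD$. On $U_{ij}$ the Schur complement of this block is
\[
\begin{pmatrix}x_i-\alpha&-g_{ij}/\delta\\-g_{ij}/\delta&x_j-\beta\end{pmatrix},
\]
where $\alpha,\beta$ are real rational functions which are regular on $U_{ij}$ and do not involve $x_i,x_j$. Thus on $U_{ij}$ the ideal $I$ is generated by $x_i-\alpha$, $x_j-\beta$ and $g_{ij}$. There it defines a scheme which is isomorphic, over $\R$, to an open subset of the hypersurface $g_{ij}=0$ in the remaining variables.

The irreducible factors of the multiaffine polynomial $g_{ij}$ are multiaffine and involve disjoint sets of variables. They are therefore distinct, and each is real up to a scalar. Each can be solved for one of its variables, so its real zeros are Zariski dense among its complex zeros. This proves the second claim. It also shows that $Z$ has pure codimension three and that $I$ is generically reduced.

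If the submaximal minors of a symmetric matrix over a polynomial ring generate an ideal of codimension three, then the quotient ring is Cohen--Macaulay \cite{Jozefiak}. So $I$ has no embedded primes and is radical.
\end{proof}

The next theorem should be compared with the description of the interlacers of the generic symmetric determinant in \cite{KPV}.

\begin{thm}\label{thm:ext}
Let $P$ be a stable polynomial on $M$ with $P\backslash e=D$. Then
\[
P=D+x_e\tr(Q\adj X)
\]
for some nonzero real positive semidefinite matrix $Q$. For a generic vector $v$ in the image of $Q$, the vectors $v_i$ together with $v_e=v$ represent $M$. If $Q$ has rank one, then $P$ is $\R$-determinantal.
\end{thm}

\begin{proof}
Write $P=D+x_eG$. Let $p$ be a real point of $Z\cap U_{ij}$. Then $D$, $\partial_iD$ and $\partial_jD$ vanish at $p$, so
\[
(\Delta_{ij}P)(p,x_e)=-G(p)\,(\partial_i\partial_jD)(p)\,x_e+c\,x_e^2
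\]
for some $c\in\R$. By Theorem~\ref{thm:rayleigh} this does not change sign at $x_e=0$, whence $G(p)=0$. Lemma~\ref{lem:radical} now gives $G\in I$. Both $G$ and the generators of $I$ are real forms of degree $d-1$. Therefore $G=\tr(Q\adj X)$ for a real symmetric matrix $Q$, which is nonzero because $e$ is not a loop.

To see that $Q$ is positive semidefinite, fix $j\in E'$. Choose real values for the variables other than $x_j$ at which $\partial_jD$ and all $g_{ij}$ are nonzero, and then choose $x_j$ such that $D=0$. At the resulting point $p$ we have $\partial_iD\,\partial_jD=g_{ij}^2\neq0$ for all $i$. So the kernel of $X(p)$ is spanned by one vector $k$, and $v_i^{\top}k\neq0$ for all $i$.

For $w\in\R^d$ with all $v_i^{\top}w\neq0$, define the point $p(w)$ by
\[
p(w)_i=p_i\,\frac{v_i^{\top}k}{v_i^{\top}w}.
\]
Then $X(p(w))\,w=X(p)\,k=0$. Consequently $D(p(w))=0$ and
\[
\adj X(p(w))=\lambda(w)\,ww^{\top}
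\]
for a rational function $\lambda$ with $\lambda(k)\neq0$. At $p(w)$ we obtain
\[
0\leq\Delta_{ej}P=G\,\partial_jD-D\,\partial_jG=\lambda(w)^2\,(v_j^{\top}w)^2\;w^{\top}Qw.
\]
Thus $w^{\top}Qw\geq0$ on a dense subset of $\R^d$, and hence everywhere.

Finally, \eqref{eq:adj} gives
\begin{equation}\label{eq:coeff}
a_{Te}=\varphi_T^{\top}Q\,\varphi_T
\end{equation}
for every $(d-1)$-set $T\subseteq E'$. So $Te$ is a basis if and only if $\varphi_T$ is not orthogonal to the image of $Q$. For generic $v$ in that image, this is equivalent to $\det(v_T,v)\neq0$. If $Q=vv^{\top}$, then $P=\det(X+x_evv^{\top})$.
\end{proof}

We now drop the standing assumptions of this section.

\begin{thm}\label{thm:local}
A stable polynomial on a matroid is $\R$-determinantal if and only if all of its triangles are degenerate.
\end{thm}

\begin{proof}
Necessity follows from the three-term Pl\"ucker relations. For sufficiency we use induction on $|E|$. The hypothesis is inherited by minors and duals. By Lemma~\ref{lem:sums}(a) we may assume that $M$ is connected, and the case $|E|\leq1$ is trivial. For $e\in E$, one of $M\backslash e$ and $M/e$ is connected \cite[Theorem~4.3.1]{Oxley}. After dualizing, we may assume that $M\backslash e$ is. The case $d=1$ is again trivial. By induction, Theorem~\ref{thm:ext} applies to a positive multiple of $P$. It remains to show that $Q$ has rank one.

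For each hyperplane $H$ of $M\backslash e$, choose a nonzero normal vector $\varphi_H\in\R^d$. The hyperplanes with $Q\varphi_H=0$ form a linear subclass $\mathcal C$. Let $H,H'\notin\mathcal C$ meet in a flat of corank two which lies in a third hyperplane. Choose a basis $S$ of this flat and elements $i,j,k$ such that $Si$, $Sj$ and $Sk$ span $H$, $H'$ and the third hyperplane. For suitable signs, Cramer's rule gives
\[
\sqrt{a_{Sjk}}\,\varphi_{Si}\pm\sqrt{a_{Sik}}\,\varphi_{Sj}\pm\sqrt{a_{Sij}}\,\varphi_{Sk}=0.
\]
Apply $Q^{1/2}$ to this equation. By \eqref{eq:coeff}, the lengths of the three resulting vectors are the sides of the triangle of $P$ belonging to $S$ and $i,j,k,e$. This triangle is degenerate, so the three vectors lie on a line. Hence the nonzero vectors $Q\varphi_H$ and $Q\varphi_{H'}$ are proportional.

By Theorem~\ref{thm:path}, all vectors $Q\varphi_H$ lie on one line. Since the $\varphi_H$ span $\R^d$, the matrix $Q$ has rank one.
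\end{proof}

A triangle whose three sides are nonzero comes from a minor $U_{2,4}$. So every stable polynomial on a binary matroid is $\R$-determinantal. This recovers the theorem of Br\"and\'en and D'Le\'on, and Theorem~\ref{thm:ext} extends it by one element.

\begin{cor}\label{cor:almostbinary}
Let $M$ be connected, and let $M\backslash e$ be connected and binary. Then $M$ has the weak half-plane property if and only if it is representable over $\R$.
\end{cor}

In particular, $F_7$ and $F_7^*$ do not have the weak half-plane property, as was first shown in \cite{Branden}.

\section{The matroids $F_7^-$ and $P_8$}\label{sec:small}
We show that the three matroids in Theorem~\ref{thm:matroids}(b) support only real determinants. For $F_7^-$ this can also be read off from \cite[Example~4.1]{BD}.

\begin{prop}\label{prop:nonfano}
Every stable polynomial on $F_7^-$ or $(F_7^-)^*$ is $\R$-determinantal.
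\end{prop}

\begin{proof}
By duality it suffices to treat $F_7^-$. Let $e$ be an element on exactly two three-point lines, say $\{e,i,j\}$ and $\{e,k,l\}$. Then $F_7^-\backslash e\cong M(K_4)$ is connected and binary, so Theorems~\ref{thm:local} and~\ref{thm:ext} apply. The image of $Q$ lies in the span of $v_i,v_j$ and in the span of $v_k,v_l$. These are distinct planes in $\R^3$, so $Q$ has rank one.
\end{proof}

The matroid $P_8$ is represented by the real matrix
\[
A=\begin{pmatrix}
1&0&0&0&0&1&1&2\\
0&1&0&0&1&0&1&1\\
0&0&1&0&1&1&0&1\\
0&0&0&1&2&1&1&0
\end{pmatrix},
\]
whose nonzero maximal minors $\det A[B]$ have absolute value $1$, $2$ or $4$. For $b>0$ let
\[
F_b=\sum_{B\text{ basis of }P_8}b^{\log_2|\det A[B]|}\,x^B.
\]
Kummer and Sawall computed the solutions of the degenerate quadrangle relations of $P_8$, with the following outcome.

\begin{lem}[{\cite[Lemma~4.3 and Example~4.5]{KS}}]\label{lem:KS}
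Every stable polynomial on $P_8$ is a rescaling of $F_b$ for some $b>0$.
\end{lem}

\begin{prop}\label{prop:p8}
The polynomial $F_b$ is stable only for $b=4$. Hence every stable polynomial on $P_8$ is $\R$-determinantal.
\end{prop}

\begin{proof}
Name the variables $x_1,\ldots,x_4,y_1,\ldots,y_4$ in the order of the columns of $A$, and put
\[
p=y_2+y_3,\qquad q=y_1+y_4,\qquad u=y_2y_3,\qquad w=y_1y_4.
\]
Listing the sixty bases gives
\begin{align*}
F_b={}&x_1x_4\bigl(x_2x_3+x_2(q+y_2)+x_3(q+y_3)+pq+u\bigr)\\
&+x_1\bigl(x_2x_3(p+by_1)+(x_2+x_3)(pq+u+bw)+b(uy_4+pw)\bigr)\\
&+x_4\bigl(x_2x_3(p+by_4)+(x_2+x_3)(pq+u+bw)+b(uy_1+pw)\bigr)\\
&+bx_2x_3(pq+bw)+b(x_2+x_3)qu+b^2w(x_2y_3+x_3y_2)+b^2uw.
\end{align*}
At $y=(-1,2,2,-1)$ this becomes
\begin{align*}
f={}&x_1x_4(x_2x_3-4)+(4-b)(x_1+x_4)(x_2x_3-x_2-x_3)\\
&+b(b-8)x_2x_3+2b(b-4)(x_2+x_3)+4b^2.
\end{align*}
For $x_2=x_3=2$ we find
\[
f=16b(b-4),\qquad\partial_1f=0,\qquad\partial_1\partial_2f=2x_4+4-b.
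\]
So the Rayleigh difference of $F_b$ with respect to $x_1,x_2$ specializes to
\[
-16b(b-4)(2x_4+4-b).
\]
This changes sign as a function of $x_4$ unless $b=4$. Since $F_4=\sum_B\det(A[B])^2x^B$, the second claim follows from Lemma~\ref{lem:KS}.
\end{proof}

\section{Ternary matroids}\label{sec:ternary}
We treat the two alternatives of Theorem~\ref{thm:matroids}(b) separately.

\begin{prop}\label{prop:real}
Let $M$ be a $3$-connected ternary matroid which is not representable over $\GF(4)$. Then every stable polynomial on $M$ is $\R$-determinantal.
\end{prop}

\begin{proof}
The matroid $M$ has a minor $N$ among $F_7^-$, $(F_7^-)^*$ and $P_8$. Each of these is $3$-connected, not binary, and neither a wheel nor a whirl. Let $M_0,\ldots,M_r$ be as in Theorem~\ref{thm:matroids}(c). We show by induction on $t$ that every stable polynomial $P$ on $M_t$ is $\R$-determinantal. For $t=0$ this is Proposition~\ref{prop:nonfano} or~\ref{prop:p8}.

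Let $t>0$. After dualizing we may assume that $M_{t-1}=M_t\backslash e$. Then $P\backslash e$ is $\R$-determinantal, and Theorem~\ref{thm:ext} applies to a positive multiple of $P$. If $Q$ had rank at least two, then two generic vectors in its image would be non-proportional. Both would extend the same representation of $M_{t-1}$ to one of $M_t$, contradicting Theorem~\ref{thm:matroids}(d). So $Q$ has rank one.
\end{proof}

For the other alternative we use the foundation of a matroid, due to Baker and Lorscheid. Their theory concerns representations over \emph{pastures}, in which addition is replaced by a set of \emph{null} sums of three terms. A representation of $M$ is an alternating function supported on the ordered bases for which the three-term Pl\"ucker relations are null. Over a field, these are the families of maximal minors of matrices representing $M$.

Apart from fields we need only Viro's triangle hyperfield $\TT$. Its underlying set is $\R_{\geq0}$ with the usual multiplication and $-1=1$. A sum is null if its three terms satisfy the triangle inequalities. The absolute value is a morphism $\C\to\TT$. Lemma~\ref{lem:triangle} says that $B\mapsto\sqrt{a_B}$ is a $\TT$-representation of $M$. This point of view is developed for Lorentzian polynomials in \cite{BHKL}.

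\begin{thm}[{\cite{BL1} and \cite[Theorem~5.9]{BL2}}]\label{thm:foundation}
For every ternary matroid $M$ there are pastures $K_1,\ldots,K_r\in\{\mathbb U,\mathbb H,\mathbb D,\GF(3)\}$ with the following property. For every pasture $K$, the rescaling classes of $K$-representations of $M$ are in bijection with the tuples of morphisms $(K_s\to K)_{1\leq s\leq r}$, naturally in $K$.
\end{thm}

Here $\mathbb U$, $\mathbb H$ and $\mathbb D$ are the near-regular, hexagonal and dyadic partial fields. A morphism $\mathbb U\to K$ is a pair of units $(s,t)$ for which $s+t-1$ is null. A morphism $\mathbb H\to K$ is a unit $z$ with $z^3=-1$ for which $z+z^{-1}-1$ is null. Neither $\mathbb D$ nor $\GF(3)$ has a morphism to a field of characteristic two.

\begin{prop}\label{prop:complex}
Let $M$ be representable over $\GF(3)$ and $\GF(4)$. Then every stable polynomial on $M$ is $\C$-determinantal.
\end{prop}

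\begin{proof}
Since $M$ is representable over $\GF(4)$, only $\mathbb U$ and $\mathbb H$ occur in Theorem~\ref{thm:foundation}. Every morphism from one of these to $\TT$ factors through $\C$. Indeed, if $s,t>0$ and $s,t,1$ satisfy the triangle inequalities, then there is $z\in\C$ with $|z|=s$ and $|1-z|=t$. The only morphism $\mathbb H\to\TT$ is given by $z=1$, and it lifts to a primitive sixth root of unity.

By naturality, the $\TT$-representation $B\mapsto\sqrt{a_B}$ is a rescaling of $B\mapsto|\det A[B]|$ for some complex matrix $A$. This is the claim.
\end{proof}

We can now prove the theorem from the introduction.

\begin{thm}\label{thm:main}
If $M$ has no minor $U_{2,5}$ or $U_{3,5}$, then every stable polynomial on $M$ is $\C$-determinantal.
\end{thm}

\begin{proof}
We may assume that there is a stable polynomial on $M$. Then all minors of $M$ have the weak half-plane property, so none of them is $F_7$ or $F_7^*$. By Theorem~\ref{thm:matroids}(a), the matroid $M$ is ternary.

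We use induction on $|E|$. If $M$ is not $3$-connected, then it is a direct sum of proper minors, or a $2$-sum of connected matroids isomorphic to proper minors \cite[\S8.3]{Oxley}. In this case Lemma~\ref{lem:sums} applies. If $M$ is $3$-connected, then Proposition~\ref{prop:real} or Proposition~\ref{prop:complex} applies.
\end{proof}

A matroid is \emph{dyadic} if it is represented by a rational matrix whose nonzero minors are all of the form $\pm2^k$. It is a \emph{sixth root of unity} matroid if it is represented by a complex matrix whose nonzero minors are all sixth roots of unity.

\begin{cor}[{Ternary case of \cite[Question~13.7]{COSW}}]
For a ternary matroid $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ has the weak half-plane property.
\item $M$ is representable over $\C$.
\item $M$ is obtained from dyadic matroids and sixth root of unity matroids by direct sums and $2$-sums.
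\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), and the converse is \cite[Theorem~8.1]{COSW}. The equivalence of (ii) and (iii) is due to Whittle \cite{Whittle97}.
\end{proof}

\begin{rem}
The excluded minors in Theorem~\ref{thm:main} are both necessary. The second elementary symmetric polynomial in five variables is a stable polynomial on $U_{2,5}$, and as a quadratic form it has rank five. The determinant of a Hermitian $2\times2$ matrix of linear forms has rank at most four. The case of $U_{3,5}$ follows by duality.
\end{rem}

\begin{rem}
A homogeneous probability measure on the subsets of $E$ is \emph{strongly Rayleigh} if its generating polynomial is stable. Theorem~\ref{thm:main} says that every such measure supported exactly on the bases of a ternary matroid is a determinantal measure whose kernel is an orthogonal projection. It also shows that the hyperbolicity cones of these polynomials are spectrahedral, which fails for general hyperbolic polynomials \cite{OpenAI}.
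\end{rem}

\end{document}
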